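# Design-based analyses of mixed models in cluster-randomized experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixed models are the standard tool for cluster-randomized experiments, and their standard errors are derived from assumptions that randomization does not imply. We hold all potential outcomes fixed and show that randomization nevertheless justifies much of the model-based analysis. Suppose that the model contains a Gaussian random effect with the same covariance as the treatment assignment. The likelihood equation for its variance then forces the expected information to be at least the randomization variance of the score. Under the sharp null this holds in finite samples, for every likelihood, set of covariates and design. For Gaussian models with a linear covariance structure, the matching condition is also necessary. Bayes factors from hierarchical models obey a related finite-sample bound. Under arbitrary effect heterogeneity, we identify the causal estimands of linear and generalized linear mixed models and bound the factor by which the model-based variance can fall short. For the random-intercept linear model with equal allocation, it does not fall short asymptotically, even when cluster size is informative. For linear mixed models of arbitrary dimension with equal allocation, the factor is at most two, and we give conditions under which it is at most one.

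## 1. Introduction

Trials in public health and education often randomize villages, clinics or schools. Most are analyzed with a linear or generalized linear model that has a random intercept for each cluster, and the reported standard error comes from the model's information matrix. The assumed mean, link, covariance and error distribution may all be wrong.

The design-based perspective evaluates an analysis using only the randomness of the assignment. Su and Ding (2021) developed it for least squares with robust standard errors in cluster-randomized experiments. They left open the theory for other distributions and links, the causal meaning of the linear mixed model, and the design-based behavior of Bayesian hierarchical models.

Classical randomization theory derives mixed-model covariances for balanced block structures with additive effects (Kempthorne, 1952; Nelder, 1965; Bailey, 1981). Outside that setting, model-based inference can fail in randomized experiments (Gail et al., 1988; Freedman, 2008b), and general results use sandwich variances (Rosenblum and van der Laan, 2009; Xu, 2021). The closest positive result is due to Wang et al. (2021), who treat the random-intercept linear model. They assume independent and identically distributed clusters, noninformative cluster sizes and a fixed number of covariates, and they prove that the model-based variance is consistent under equal allocation. Freedman (2008a) had noted the role of equal allocation for least squares. With informative sizes, the mixed model is known to target a precision-weighted effect (Kahan et al., 2023; see also Lee et al., 2026).

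We give a design-based theory that covers non-Gaussian likelihoods, informative cluster sizes and high-dimensional models. Its basis is that the score for a random-effect variance is a squared gradient minus a curvature. Cox (1983) and Chesher (1984) used this identity to test for overdispersion. A related calibration of average test statistics is known for linear mixed models in genetics (Yang et al., 2014). Our observation is that, under randomization, the two terms are exactly the variance of the treatment score and the mean of its information. Estimating the variance component therefore calibrates the analysis to the design.

Section 2 sets up the framework. Section 3 gives finite-sample results under the sharp null. Section 4 treats general likelihoods under heterogeneous effects, and Section 5 treats linear mixed models of arbitrary dimension. Section 6 gives recommendations and Section 7 states the limitations. The proofs are in the supplementary material.

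We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. Limits are taken as the number of clusters $M$ grows. For a bounded nonrandom sequence $\rho_M$, we write $T_M\approx\mathcal N(0,\rho_M^2)$ if $T_M\rightsquigarrow\mathcal N(0,\rho^2)$ along every subsequence on which $\rho_M\to\rho$. If $T_M$ is a studentized error and $\rho_M^2\le1+o(1)$, the usual Wald interval has at least its nominal coverage asymptotically.

## 2. Notation and framework

### 2.1 Potential outcomes and treatment assignment

Cluster $i=1,\ldots,M$ has $n_i$ units. Unit $(i,j)$ has covariates $x_{ij}$, fixed potential outcomes $Y_{ij}(1)$ and $Y_{ij}(0)$, and effect $\tau_{ij}=Y_{ij}(1)-Y_{ij}(0)$. The corresponding cluster averages are $\bar x_i$, $\bar Y_i(z)$ and $\tau_i$. The sharp null states that all $\tau_{ij}$ are zero.

Unless stated otherwise, the assignment $Z\in\{0,1\}^M$ is completely randomized with $eM$ treated clusters. The centered assignment $\xi=Z-EZ$ then satisfies
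$$
\operatorname{cov}(\xi)=c_M(I-11^\top/M),\qquad c_M=e(1-e)M/(M-1). \tag{1}
$$
All probabilities refer to $Z$.

### 2.2 Mixed models as working models

Let $F(\eta;\gamma)>0$ be a working likelihood for the observed outcomes. The vector $\eta\in\mathbb R^M$ contains one additive shift of the linear predictor for each cluster, and $\gamma$ contains the other parameters. Any further random effects, such as spatial or crossed effects, have been integrated out. For restricted maximum likelihood (REML), so have the fixed effects.

We assume that $F$ and its first two derivatives in $\eta$ are bounded and continuous. This holds for Gaussian, logistic, probit and Poisson likelihoods. We do not assume that $F$ describes the data.

Adding a Gaussian random effect with covariance $sC$ gives
$$
L(\eta;s,\gamma)=\int F(\eta+s^{1/2}b;\gamma)\,d\mathcal N(0,C)(b),\qquad s\ge0.
$$
The usual random intercept has $C=I$. The analyst fits $L(\delta Z;s,\gamma)$, where $\delta$ is the treatment coefficient. We assume that $EZ$ lies in the span of the fixed effects, so that $Z$ can be replaced by $\xi$.

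### 2.3 An identity for the variance component

Put $g=\nabla_\eta\log L$ and $H=-\nabla_\eta^2\log L$. Gaussian integration by parts gives the heat equation $2\partial_sL=\operatorname{tr}(C\nabla^2_\eta L)$ for $s>0$, and continuity extends it to the right derivative at $s=0$. Dividing by $L$ gives
$$
2\,\partial_s\log L=g^\top Cg-\operatorname{tr}(CH). \tag{2}
$$
At a maximizer in $s$, the left side is zero if $s>0$ and nonpositive if $s=0$.

## 3. Finite-sample results under the sharp null

### 3.1 The score and its information

Fit the model with $\delta=0$, using any estimate $\hat\gamma$ from that fit and letting $\hat s$ maximize $L(0;s,\hat\gamma)$ over $s\ge0$. Evaluate $g$ and $H$ at $(0;\hat s,\hat\gamma)$. The score and observed information for $\delta$ are
$$
U=\xi^\top g,\qquad J=\xi^\top H\xi .
$$
The first theorem allows any design. The coordinates of $Z$ may index clusters, cluster-periods or individuals.

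**Theorem 1.** *Let $Z$ have an arbitrary distribution with covariance $D$, and take $C=D$. Under the sharp null,*
$$
E(U)=0,\qquad \operatorname{var}(U)\le E(J),
$$
*with equality if $\hat s>0$.*

These are the two Bartlett identities, with the design in place of the model. They hold for every $M$, all outcomes and any number of covariates. By (1), complete randomization has $D$ proportional to $I$ apart from a direction absorbed by the intercept. The ordinary random intercept is therefore the matching effect.

**Corollary 1.** *Consider complete randomization with $e$ converging to a limit in $(0,1)$. Let $C=I$, and let the intercept be maximized or integrated out, so that $1^\top g=0$. Suppose that the sharp null holds, $\operatorname{tr}H>0$, and*
$$
\max_i g_i^2/\operatorname{tr}H\to0,\qquad \|H\|_F/\operatorname{tr}H\to0 .
$$
*Then $U/J^{1/2}\approx\mathcal N(0,\rho^2)$, where $\rho^2=|g|^2/\operatorname{tr}H\le1$. Moreover, $\rho=1$ if $\hat s>0$.*

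The two conditions exclude a fit dominated by a few clusters. The parameters need not be identified or converge, and their number may grow with $M$.

### 3.2 Necessity of the matching random effect

Suppose that each cluster has a vector of $T$ outcomes, and that a fixed list of $M>T$ treatment sequences in $\{0,1\}^T$ is permuted at random among the clusters. This covers parallel, crossover and stepped-wedge designs. Let $D_0\ne0$ be the empirical covariance matrix of the sequences, with divisor $M$.

The working model takes the outcome vectors to be independent $\mathcal N(\mu+\delta Z_i,V)$, with $\mu\in\mathbb R^T$ free. The matrix $V$ ranges over a nonempty, relatively open set of positive definite matrices in a linear space $\mathcal L$ of symmetric matrices. Define $U$ and $J$ at the maximum likelihood fit with $\delta=0$. Here $J$ is nonrandom under the sharp null.

**Theorem 2.** *Assume the sharp null. If $D_0\in\mathcal L$, then $(M-1)\operatorname{var}(U)/(MJ)=1$ whenever the maximum is attained. If $D_0\notin\mathcal L$, then for some outcomes this ratio exceeds one by an amount that depends only on $D_0$ and the model.*

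In a stepped-wedge design, let $p_t$ be the fraction of clusters treated by period $t$. Then $D_0(t,t')=p_{\min(t,t')}-p_tp_{t'}$, the covariance of a Brownian bridge. If the $p_t$ take three distinct values in $(0,1)$, this matrix lies outside the exchangeable model of Hussey and Hughes (2007). That model can therefore understate the variance. Adding one random effect with covariance $D_0$ removes the defect under the sharp null.

### 3.3 Bayesian hierarchical models

Return to cluster randomization and put $\varepsilon=2Z-1$. Suppose that
$$
E\exp(a^\top\varepsilon)\le\exp(\nu|a|^2/2)\qquad\text{for all }a\in\mathbb R^M. \tag{3}
$$
Independent fair coins satisfy (3) with $\nu=1$. Barber (2024) proves (3) with $\nu=(M-1)/(M-\sum_{j\le M}1/j)$ for exchangeable variables in $[-1,1]$ centered at their average. This covers complete randomization with $e=1/2$.

Let $F(b)$ be the likelihood given the cluster shifts $b$, integrated against a prior for the other parameters. Give $s$ an independent, possibly improper, prior density $\pi$. For a standardized effect $\zeta$, the marginal likelihood is
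$$
m_\zeta=\iint F(b)\,\phi(b;\zeta s^{1/2}\varepsilon,sI)\,\pi(s)\,db\,ds,
$$
where $\phi$ is the Gaussian density.

**Theorem 3.** *Assume the sharp null and (3). Suppose that $0<m_0<\infty$ and that $s^k\pi(s)$ is nondecreasing. For $\nu\zeta^2<1$,*
$$
E(m_\zeta/m_0)\le C_\zeta:=\exp(-M\zeta^2/2)\,(1-\nu\zeta^2)^{1-k-M/2}.
$$
*Consequently, for every probability distribution $\Pi$ on such $\zeta$,*
$$
\mathbb P\left\{\int\frac{m_\zeta}{C_\zeta m_0}\,\Pi(d\zeta)\ge\frac1\alpha\right\}\le\alpha .
$$

The uniform prior on $s^{1/2}$ has $k=1/2$, the half-Cauchy prior has $k=3/2$, and every inverse gamma prior also qualifies. For both designs above, $C_\zeta\to1$ when $\zeta=O(M^{-1/2})$. With $M=40$, fair coins, $k=1/2$ and $\zeta=2/M^{1/2}$, we have $C_\zeta<1.06$. Thus a discounted Bayes factor gives a valid finite-sample test however badly the model is specified.

## 4. General likelihoods with heterogeneous effects

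### 4.1 The estimand

We now drop the sharp null and suppose that the working model treats clusters as independent. Let $\mu_1$ and $\mu_0$ be the intercepts in the two arms, so that $\delta=\mu_1-\mu_0$, and let $\theta=(s,\gamma)$. The log-likelihood of cluster $i$, evaluated at its potential outcomes under $z$, is
$$
\ell_{iz}(\mu,\theta)=\log\int F_{iz}(\mu+s^{1/2}b;\gamma)\,d\mathcal N(0,1)(b).
$$
The observed log-likelihood is $\sum_i\ell_{iZ_i}(\mu_{Z_i},\theta)$. Put $\psi_{iz}=\partial_\mu\ell_{iz}$ and $h_{iz}=-\partial_\mu\psi_{iz}$.

Let $\mu_z(\theta)$ solve $\sum_{i=1}^M\psi_{iz}(\mu,\theta)=0$. This is the intercept that the model would fit if every cluster received $z$. Define
$$
\delta(\theta)=\mu_1(\theta)-\mu_0(\theta).
$$

**Proposition 1.** *Suppose that the conditional model is an exponential family with its canonical link, and that both roots exist. Then they are unique, and*
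$$
\delta(\theta)=\sum_iw_i\sum_j\tau_{ij}
$$
*for some strictly positive $w_i$, which may depend on the potential outcomes. For the linear model with slopes $\beta$ and residual variance $\sigma^2$,*
$$
\delta(\theta)=\sum_i\pi_i\tau_i,\qquad \pi_i\propto(s+\sigma^2/n_i)^{-1},\qquad \sum_i\pi_i=1. \tag{4}
$$

Logistic and Poisson mixed models thus cannot reverse a sign shared by all cluster effects. The estimand (4) belongs to the weighted class of Su and Ding (2021). The target of the Wald interval will be $\delta(\hat\theta)$, evaluated at the fitted $\hat\theta$.

### 4.2 Asymptotic properties

**Assumption 1.** The fraction $e$ has a limit in $(0,1)$. The dimension $d$ of $\theta$ is fixed, and $(\mu_1,\mu_0,\theta)$ ranges over a fixed compact box.

**Assumption 2.** The estimate $(\hat\mu_1,\hat\mu_0,\hat\theta)$ differs by $o_{\mathbb P}(1)$ from a nonrandom $(\mu_1^*,\mu_0^*,\theta^*)$, which may depend on $M$. Each $\mu_z^*$ stays away from the ends of its range and solves $\sum_i\psi_{iz}(\mu_z^*,\theta^*)=0$. At the estimate, the derivatives of the observed log-likelihood in $\mu_1$ and $\mu_0$ vanish with probability tending to one. Its derivative in $s$ is at most $o_{\mathbb P}(M)$.

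Stars denote evaluation at $(\mu_z^*,\theta^*)$. If there are several roots, $\mu_z(\theta)$ is the one near $\mu_z^*$. Define
$$
A_z=M^{-1}\sum_ih_{iz}^*,\qquad B_z=M^{-1}\sum_i(\psi_{iz}^*)^2,\qquad a_1=eA_1,\qquad a_0=(1-e)A_0 .
$$

**Assumption 3.** On the box, $\psi_{iz}$ and its partial derivatives up to order $d+2$ are continuous and bounded by $L_i$, where $\sum_iL_i^2=O(M)$ and $\max_iL_i^2=o(M)$. Also $\liminf A_z>0$.

Let $\hat I_z=\sum_{Z_i=z}\hat h_{iz}$ be the fitted information in arm $z$. The model-based and sandwich variances of $\hat\delta=\hat\mu_1-\hat\mu_0$ are
$$
\widehat{\mathrm{se}}^2=\frac1{\hat I_1}+\frac1{\hat I_0},\qquad
\widehat{\mathrm{se}}_{\mathrm{sw}}^2=\sum_{z=0,1}\hat I_z^{-2}\sum_{Z_i=z}\hat\psi_{iz}^2 .
$$
Inverting a larger positive definite information matrix, as software does, can only increase the first of these. The coverage guarantees below therefore apply to that standard error too.

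**Theorem 4.** *Under Assumptions 1–3, $\{\hat\delta-\delta(\hat\theta)\}/\widehat{\mathrm{se}}\approx\mathcal N(0,\rho^2)$, and the following hold.*

1. *If $A_1-A_0\to0$ and $B_1-B_0\to0$, then $\rho^2\le1+o(1)$.*
2. *For arbitrary potential outcomes,*
$$
\rho^2\le\kappa+o(1),\qquad \kappa=(1-e)\frac{a_0}{a_1}+e\,\frac{a_1}{a_0}.
$$
*Replacing $a_1/a_0$ by $\hat I_1/\hat I_0$ gives a consistent estimator $\hat\kappa$.*
3. *If $\liminf(B_1+B_0)>0$, the Wald interval based on $\widehat{\mathrm{se}}_{\mathrm{sw}}$ covers $\delta(\hat\theta)$ with at least its nominal probability asymptotically.*

Part 1 covers the sharp null with $\mu_1^*=\mu_0^*$, in which case the target is zero. It applies to every allocation and every likelihood. In the linear model it also covers any constant effect.

Part 2 repairs the model-based variance under arbitrary heterogeneity, using only the fitted information in the two arms. With equal allocation the repair is of second order in their imbalance. For example, an information ratio of $1.5$ gives $\kappa=13/12$.

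**Corollary 2.** *For the random-intercept linear model under Assumptions 1–3,*
$$
\kappa=\{e(1-e)\}^{-1}-3,
$$
*and this bound on $\rho^2$ is attained for every $e$. In particular, if $e=1/2$, the unmodified model-based interval is asymptotically valid for (4) at the fitted weights. The effects may be heterogeneous and may depend on cluster size.*

### 4.3 The regularity conditions

Call a maximizer $\varphi^*$ of $\bar\ell$ *well separated* if, for every $r>0$,
$$
\liminf M^{-1}\Big\{\bar\ell(\varphi^*)-\sup_{|\varphi-\varphi^*|\ge r}\bar\ell(\varphi)\Big\}>0 .
$$

**Proposition 2.** *Assume Assumption 1. Suppose that the design mean of the log-likelihood has a well-separated maximizer whose intercepts stay away from the ends of their range and whose $s^*$ stays away from the upper end. Suppose also that the derivatives of $\ell_{i1}(\mu_1,\theta)-\ell_{i0}(\mu_0,\theta)$ of orders $1$ to $d+2$ are continuous and bounded by $L_i'$, with $\sum_i(L_i')^2=o(M^2)$. Then the maximum likelihood estimator satisfies Assumption 2.*

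The boundary case $s^*=0$ is allowed. The derivative bounds hold for linear, logistic and Poisson models when cluster sizes, covariates and outcomes are bounded.

They can also hold with arbitrary cluster sizes. In the linear model,
$$
\psi_{iz}=\frac{\bar Y_i(z)-\mu-\bar x_i^\top\beta}{s+\sigma^2/n_i}.
$$
If the range of $s$ is bounded away from zero, we may take $L_i$ proportional to $1+|\bar Y_i(1)|+|\bar Y_i(0)|+|\bar x_i|$, whatever the $n_i$. If effects are also constant within clusters, the within-cluster likelihood cancels from the difference in Proposition 2, and we may take $L_i'$ proportional to $L_i^2$. Even a cluster containing most of the units is then compatible with these bounds, because the model caps its weight.

## 5. Linear mixed models of arbitrary dimension

We now allow dependence across clusters in the working model, and a number of covariates proportional to $M$. Let $K$ be the unit-by-cluster incidence matrix, and consider
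$$
Y\sim\mathcal N\{X\beta+\delta KZ,\ V(\theta)\},\qquad V(\theta)=sKK^\top+V_0(\gamma).
$$
The matrix $X$ includes an intercept and $V$ is positive definite. The term $V_0$ may contain residual, spatial, crossed, spline or kernel components.

Let the columns of $R$ be an orthonormal basis of the orthogonal complement of the column space of $X$. Put $P=R(R^\top VR)^{-1}R^\top$ and $W=K^\top PK$. The usual estimator and its model-based variance are
$$
\hat\delta=\frac{\xi^\top K^\top PY}{\xi^\top W\xi},\qquad \widehat{\mathrm{se}}^2=\frac1{\xi^\top W\xi},
$$
both evaluated at the REML estimate $\hat\theta$.

With $\Delta=\operatorname{diag}(\tau_{ij})$, define
$$
G^0=K^\top P\Delta K,\qquad \delta(\theta)=\frac{\operatorname{tr}G^0}{\operatorname{tr}W},\qquad G=G^0-\delta(\theta)W,
$$
and put $v=K^\top P\{Y(1)+Y(0)\}/2$.

The estimand is a linear combination of the $\tau_{ij}$ with weights summing to one. Cluster $i$ receives total weight $W_{ii}/\operatorname{tr}W\ge0$. When effects are constant within clusters, the estimand is therefore a convex average of the $\tau_i$. Otherwise some individual weights can be negative.

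**Assumption 4.** We have $e=1/2$, and $\theta$ ranges over a fixed compact box in $\mathbb R^d$. Uniformly on the box, $\operatorname{tr}W/M$ is bounded away from zero. The vector $v/M^{1/2}$, the matrices $G^0$ and $W$, and their partial derivatives up to order $d+1$ are continuous and bounded in Euclidean or operator norm.

**Assumption 5.** We have $\hat\theta-\theta^*=o_{\mathbb P}(1)$ for a nonrandom $\theta^*$ whose $s^*$ stays away from the upper end of its range. Also $\max_iv_i(\theta^*)^2=o(M)$.

Section A4 gives sufficient conditions for the derivative bounds and for the convergence of $\hat\theta$. In the next theorem, $v$, $G$ and $W$ are evaluated at $\theta^*$.

**Theorem 5.** *Under Assumptions 4 and 5, $\{\hat\delta-\delta(\hat\theta)\}/\widehat{\mathrm{se}}\approx\mathcal N(0,\rho^2)$, where*
$$
\rho^2\le1+\frac{\sum_{i\ne j}G_{ij}G_{ji}-\sum_iG_{ii}^2}{4\operatorname{tr}W}+o(1)\le2+o(1). \tag{5}
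$$
*Moreover, $\rho^2\le1+o(1)$ under either of the following conditions.*

1. *$\sum_{i\ne j}G_{ij}^2=o(M)$.*
2. *Effects are constant within clusters, and $\sum_{j\ne i}W_{ij}^2/(W_{ii}W_{jj})\le1$ for every $i$, omitting terms with a zero denominator.*

Condition 1 always holds for a constant effect. With bounded cluster sizes and effects, it also holds when two further requirements are met:

- $V$ is a block-diagonal matrix with eigenvalues bounded away from zero, plus a positive semidefinite term of rank $o(M)$.
- $X$ has rank $o(M)$.

Indeed, $P$ then differs from a block-diagonal matrix by a bounded matrix of rank $o(M)$.

Condition 2 can be checked from the fitted covariance and allows proportionally many covariates. For least squares on cluster-level data, it holds whenever all leverages of $X$ are at most $1/2$. Section A4 gives an example with constant leverage $h$ and $\rho^2\to2h$. Hence neither the threshold $1/2$ nor the factor $2$ can be improved.

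## 6. Unification and recommendation

Table 1 collects the results. All rows rest on identity (2).

**Table 1.** Ratio of the design-based variance to the model-based variance. The first row is exact and the others are asymptotic.

| Working model | Design | Effects | Ratio | Result |
|---|---|---|---|---|
| Any, with $C=D$ (score) | any | none | $\le1$ | Theorem 1 |
| Independent clusters | any $e$ | none | $\le1$ | Theorem 4 |
| Independent clusters | any $e$ | arbitrary | $\le\kappa$ | Theorem 4 |
| Linear, random intercept | $e=1/2$ | arbitrary | $\le1$ | Corollary 2 |
| Linear, any dimension | $e=1/2$ | arbitrary | $\le2$; often $\le1$ | Theorem 5 |

We recommend including a Gaussian random effect with the covariance of the assignment, and estimating its variance by likelihood or REML. The model-based test of no effect then needs no sandwich correction under the stated conditions. For intervals under heterogeneous effects, the random-intercept linear model needs none when allocation is equal. Other fixed-dimensional analyses should use the factor $\hat\kappa$ or the sandwich.

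The fitted weights should be reported, because they define the estimand. If the target is the average effect over individuals, the cluster-total regression of Su and Ding (2021) remains appropriate.

## 7. Discussion

The results have several limits. Theorems 1–3 hold in finite samples but concern the sharp null. Theorems 4 and 5 allow heterogeneous effects but are asymptotic, and they require the fitted parameters to stabilize. Their target $\delta(\hat\theta)$ is random, and we do not claim coverage of $\delta(\theta^*)$ or of the individual average effect.

Identity (2) uses a Gaussian random effect and the exact integrated likelihood. It does not cover beta-binomial models, penalized quasi-likelihood or moment estimators of a working correlation. We also do not treat heterogeneous effects in stepped-wedge designs, and we report no simulations.

# Supplementary material

Section A1 gives lemmas on complete randomization. Sections A2, A3 and A4 prove the results of Sections 3, 4 and 5.

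## A1. Linear and quadratic forms under complete randomization

We use Hájek's (1960) central limit theorem. If $e$ has a limit in $(0,1)$, $1^\top a=0$ and $\max_ia_i^2/|a|^2\to0$, then $a^\top\xi/(c_M^{1/2}|a|)\rightsquigarrow\mathcal N(0,1)$.

**Lemma A1.** *For an absolute constant $C_0$,*
$$
\operatorname{var}(a^\top\xi+\xi^\top B\xi)\le C_0(|a|^2+\|B\|_F^2).
$$

*Proof.* The linear term is covered by (1). For the quadratic term, take $B$ symmetric. The spectral gap of the Bernoulli–Laplace chain (Diaconis and Shahshahani, 1987) gives
$$
\operatorname{var}f(\xi)\le\frac1{2M}\sum_{i<j}E\{f(\xi^{ij})-f(\xi)\}^2,
$$
where $\xi^{ij}$ swaps coordinates $i$ and $j$. For $f=\xi^\top B\xi$, the absolute difference is at most
$$
2|(B\xi)_i-(B\xi)_j|+|B_{ii}+B_{jj}-2B_{ij}|.
$$
Square and sum, using $E|B\xi|^2\le c_M\|B\|_F^2$. ∎

**Lemma A2.** *Let $f(\theta)$ be $a(\theta)^\top\xi+\xi^\top B(\theta)\xi$ minus its mean, on a fixed compact box in $\mathbb R^q$. If $|\partial^\alpha a|+\|\partial^\alpha B\|_F\le r_M$ for all continuous derivatives of orders $0$ to $q$, then $\sup|f|=O_{\mathbb P}(r_M)$. If this also holds for order $q+1$, then $f(\hat\theta)-f(\theta^*)=o_{\mathbb P}(r_M)$ whenever $\hat\theta-\theta^*=o_{\mathbb P}(1)$.*

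*Proof.* On an interval of length $l$, we have $\sup|f|\le l^{-1}\int|f|+\int|f'|$. Iterating over coordinates bounds $\sup|f|$ by a constant times $\sum_{\alpha\in\{0,1\}^q}\int|\partial^\alpha f|$. Take expectations and apply Lemma A1. For the second claim, apply the first to $\nabla f$. ∎

**Lemma A3.** *Let $e=1/2$ and $\varepsilon=2\xi$. Suppose that $1^\top a=0$, $|a|^2=O(M)$ and $\max_ia_i^2=o(M)$. Let $S$ be symmetric with zero diagonal and $\|S\|=O(1)$. Then $f(\varepsilon)=a^\top\varepsilon+\varepsilon^\top S\varepsilon$ satisfies*
$$
M^{-1/2}f(\varepsilon)\approx\mathcal N\{0,(|a|^2+2\|S\|_F^2)/M\}.
$$

*Proof.* We use Hájek's coupling, which Lu et al. (2023) apply to similar quadratic forms.

Draw independent fair signs $\eta_i$ and write $\sum_i\eta_i=2k\sigma$, with $k\ge0$ and $\sigma=\pm1$. Flip a uniformly chosen set $\mathcal F$ of $k$ entries equal to $\sigma$, and call the result $\varepsilon$. Given $(k,\sigma)$, the vector $\varepsilon$ is uniform on the balanced vectors. Given also $\varepsilon$, the set $\mathcal F$ is a simple random sample from $\{i:\varepsilon_i=-\sigma\}$.

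Since $k=O_{\mathbb P}(M^{1/2})$, we may condition on $(k,\sigma)$ with $k=O(M^{1/2})$. Put $u=a+2S\varepsilon$, so that $|u|^2=O(M)$. Then
$$
f(\eta)-f(\varepsilon)=2\sigma\,1_{\mathcal F}^\top u+4\,1_{\mathcal F}^\top S1_{\mathcal F}.
$$

Given $\varepsilon$, the variable $1_{\mathcal F}^\top u$ has variance at most $2k|u|^2/M=O(M^{1/2})$. Its conditional mean is
$$
(k/M)\{2\cdot1^\top S\varepsilon-\sigma(a^\top\varepsilon+2\varepsilon^\top S\varepsilon)\}.
$$
This is $O_{\mathbb P}(1)$, by Lemma A1 and $E(\varepsilon^\top S\varepsilon)=O(1)$.

Without conditioning on $\varepsilon$, the set $\mathcal F$ is a uniform $k$-subset. Its $r$th-order inclusion probabilities satisfy $p_r\le(k/M)^r$. Hence
$$
\begin{aligned}
E(1_{\mathcal F}^\top S1_{\mathcal F})^2={}&2p_2\|S\|_F^2+4p_3(|S1|^2-\|S\|_F^2)\\
&+p_4\{(1^\top S1)^2-4|S1|^2+2\|S\|_F^2\}=O(1).
\end{aligned}
$$
Thus $f(\varepsilon)=f(\eta)+o_{\mathbb P}(M^{1/2})$.

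Pass to a subsequence on which $\operatorname{var}f(\eta)/M=(|a|^2+2\|S\|_F^2)/M$ converges. A zero limit is covered by Chebyshev's inequality. Otherwise, the influences $a_i^2+4\sum_jS_{ij}^2$ are uniformly of smaller order than the variance. For multilinear polynomials of bounded degree with this property, replacing fair signs by independent standard Gaussians changes the distribution function by $o(1)$ uniformly (Mossel et al., 2010, Theorem 2.1).

After a rotation, the Gaussian version of $M^{-1/2}f$ is $\sum_j\{\alpha_jx_j+\lambda_j(x_j^2-1)\}$, with independent standard Gaussian $x_j$ and $\max_j|\lambda_j|\to0$. Its log characteristic function is
$$
\sum_j\left\{-\tfrac12\log(1-2\mathrm it\lambda_j)-\mathrm it\lambda_j-\frac{t^2\alpha_j^2}{2(1-2\mathrm it\lambda_j)}\right\}
=-\frac{t^2}2\sum_j(\alpha_j^2+2\lambda_j^2)+o(1).
$$
This proves the claim. ∎

## A2. Proofs of the finite-sample results

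*Proof of Theorem 1.* Under the sharp null, neither the outcomes nor the fit with $\delta=0$ depend on $Z$. Hence $g$ and $H$ are nonrandom, and
$$
E(U)=0,\qquad \operatorname{var}(U)=g^\top Dg,\qquad E(J)=\operatorname{tr}(DH).
$$
Apply (2) at $\hat s$. ∎

*Proof of Corollary 1.* By (2), $|g|^2\le\operatorname{tr}H$, with equality if $\hat s>0$. By (1),
$$
\operatorname{var}(U)=c_M|g|^2,\qquad E(J)=c_M(\operatorname{tr}H-1^\top H1/M).
$$
Since $|1^\top H1|/M\le\|H\|_F$, Lemma A1 gives $J/(c_M\operatorname{tr}H)\to1$ in probability. Along a subsequence on which $\rho$ has a positive limit, apply Hájek's theorem to $g$. If $\rho\to0$, apply Chebyshev's inequality. ∎

*Proof of Theorem 2.* Let $S$ be the empirical covariance of the outcome vectors $y_i$, with divisor $M$. The null fit has $\hat\mu=\bar y$, and $\hat V$ maximizes
$$
f(V)=-\log\det V-\operatorname{tr}(V^{-1}S).
$$
With $\xi_i=Z_i-EZ_i$, the score is $U=\sum_i\xi_i^\top\hat V^{-1}(y_i-\bar y)$ and the information is $J=M\operatorname{tr}(D_0\hat V^{-1})$. The variance formula for a permutation sum gives
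$$
\frac{(M-1)\operatorname{var}(U)}{MJ}=\frac{\operatorname{tr}(D_0\hat V^{-1}S\hat V^{-1})}{\operatorname{tr}(D_0\hat V^{-1})}. \tag{A1}
$$
If $D_0\in\mathcal L$, stationarity of $f$ in the direction $D_0$ makes (A1) equal to one.

If $D_0\notin\mathcal L$, choose a symmetric $Q$ orthogonal to $\mathcal L$ with $\operatorname{tr}(QD_0)>0$. Fix $V$ in the model and put $S=V+tVQV$ for a small $t>0$. Since $M>T$, some outcomes have this empirical covariance. The derivative of $f$ at $V$ in any direction $\Xi\in\mathcal L$ is $t\operatorname{tr}(\Xi Q)=0$.

We check that $V$ is the unique maximizer. Up to a constant, $-f(V')=\sum_j(\lambda_j-\log\lambda_j-1)$, where the $\lambda_j$ are the eigenvalues of $V'^{-1}S$. At $V'=V$ this sum tends to zero with $t$. For small $t$, every $V'$ with $f(V')\ge f(V)$ therefore has all $\lambda_j>1/2$, that is, $V'\prec2S$.

On the convex set $\{0\prec V'\prec2S\}$, the second derivative of $f$ in a direction $\Xi\neq0$ is
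$$
-\operatorname{tr}\{V'^{-1}\Xi V'^{-1}\Xi V'^{-1}(2S-V')\}<0.
$$
Hence $\hat V=V$, and (A1) equals $1+t\operatorname{tr}(QD_0)/\operatorname{tr}(D_0V^{-1})>1$. ∎

*Proof of Theorem 3.* Put $r=1-\nu\zeta^2$. Since $|\varepsilon|^2=M$,
$$
\phi(b;\zeta s^{1/2}\varepsilon,sI)=\phi(b;0,sI)\exp(\zeta s^{-1/2}b^\top\varepsilon-M\zeta^2/2).
$$
By (3), its design mean is at most
$$
\phi(b;0,sI)\exp\{\nu\zeta^2|b|^2/(2s)-M\zeta^2/2\}
=\exp(-M\zeta^2/2)\,r^{-M/2}\,\phi\{b;0,(s/r)I\}.
$$
Under the sharp null $F$ is nonrandom. Integrate against $F(b)\pi(s)$, substitute $s=ru$, and use $r\pi(ru)\le r^{1-k}\pi(u)$. This gives $E(m_\zeta)\le C_\zeta m_0$. The last claim follows from Tonelli's theorem and Markov's inequality. ∎

## A3. Proofs for general likelihoods

*Proof of Proposition 1.* Fix $\theta$. Up to a factor free of $b$,
$$
F_{iz}(b)=\exp\{T_{iz}b-\Lambda_i(b)\},
$$
where $T_{iz}$ is $\sum_jY_{ij}(z)$ divided by the dispersion. The function $\Lambda_i$ does not depend on the outcomes and has $\Lambda_i''>0$. Thus $\psi_{iz}=f_i(T_{iz},\mu)$ for a function $f_i$ common to both arms.

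For $s>0$, we have $f_i(T,\mu)=\{E_T(b)-\mu\}/s$. Here $E_T$ refers to the density proportional to $\exp\{Tb-\Lambda_i(b)-(b-\mu)^2/(2s)\}$. Hence
$$
\partial_Tf_i=\operatorname{var}_T(b)/s>0,\qquad -\partial_\mu f_i=\{s-\operatorname{var}_T(b)\}/s^2>0 .
$$
The last inequality uses the Brascamp–Lieb (1976) bound $\operatorname{var}_T(b)\le E_T\{(\Lambda_i''+1/s)^{-1}\}<s$. For $s=0$, we have $f_i=T-\Lambda_i'(\mu)$, and the signs are the same. In particular, the roots are unique.

Let $\bar p_i>0$ and $\bar q_i>0$ be the averages of $\partial_Tf_i$ and $-\partial_\mu f_i$ along the segment from $(T_{i0},\mu_0(\theta))$ to $(T_{i1},\mu_1(\theta))$. Subtracting the two root equations gives
$$
\sum_i\bar p_i(T_{i1}-T_{i0})=\delta(\theta)\sum_i\bar q_i ,
$$
which proves the first claim. Equation (4) follows from the formula for $\psi_{iz}$ in Section 4.3, because the terms $\bar x_i^\top\beta$ cancel. ∎

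*Proof of Theorem 4.* Put $\Psi_z=\sum_i\psi_{iz}$. By Assumption 3, $\Psi_z/M$ and $\partial_\mu\Psi_z/M$ are uniformly Lipschitz. They equal $0$ and $-A_z$ at the starred values. So for $\theta$ near $\theta^*$ there is a unique root $\mu_z(\theta)$ near $\mu_z^*$, and $\mu_z(\hat\theta)-\mu_z^*=o_{\mathbb P}(1)$. The mean value theorem gives
$$
\Psi_z(\hat\mu_z,\hat\theta)=-M\{A_z+o_{\mathbb P}(1)\}\{\hat\mu_z-\mu_z(\hat\theta)\}.
$$

The equations for the two intercepts are
$$
e\Psi_1(\hat\mu_1,\hat\theta)+\sum_i\xi_i\hat\psi_{i1}=0,\qquad
(1-e)\Psi_0(\hat\mu_0,\hat\theta)-\sum_i\xi_i\hat\psi_{i0}=0 .
$$
By Lemma A2, replacing $\hat\psi_{iz}$ by $\psi^*_{iz}$ changes each sum by $o_{\mathbb P}(M^{1/2})$. Therefore
$$
M^{1/2}\{\hat\delta-\delta(\hat\theta)\}=M^{-1/2}\sum_i\xi_iu_i+o_{\mathbb P}(1),\qquad u_i=\frac{\psi_{i1}^*}{a_1}+\frac{\psi_{i0}^*}{a_0}.
$$
We have $\sum_iu_i=0$ and $\max_iu_i^2=o(M)$. Hájek's theorem, or Chebyshev's inequality in the degenerate case, shows that this is $\approx\mathcal N(0,\omega^2)$, where $\omega^2=e(1-e)M^{-1}\sum_iu_i^2$.

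Put $b_1=eB_1$ and $b_0=(1-e)B_0$. The Lipschitz bounds, together with (1) and $\sum_iL_i^4=o(M^2)$, give
$$
\hat I_z/M=a_z+o_{\mathbb P}(1),\qquad M^{-1}\sum_{Z_i=z}\hat\psi_{iz}^2=b_z+o_{\mathbb P}(1).
$$
This proves the normal approximation with $\rho^2=\omega^2/(1/a_1+1/a_0)$, and the consistency of $\hat\kappa$.

By (2), $2\partial_s\ell_{iz}=\psi_{iz}^2-h_{iz}$. Summing over the observed clusters and using Assumption 2 gives
$$
b_1+b_0\le a_1+a_0+o(1). \tag{A2}
$$
The triangle inequality gives
$$
\omega\le\{(1-e)b_1\}^{1/2}/a_1+(eb_0)^{1/2}/a_0 .
$$
Applying the Cauchy–Schwarz inequality in two ways, we obtain
$$
\omega^2\le\frac{b_1}{a_1^2}+\frac{b_0}{a_0^2},\qquad
\omega^2\le(b_1+b_0)\left(\frac{1-e}{a_1^2}+\frac e{a_0^2}\right). \tag{A3}
$$

The first bound differs from $M\widehat{\mathrm{se}}_{\mathrm{sw}}^2$ by $o_{\mathbb P}(1)$, which proves part 3. In the setting of part 1, that bound gives $\rho^2\le B_1/A_1+o(1)$, and (A2) gives $B_1\le A_1+o(1)$. For part 2, combine the second bound with (A2):
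$$
\rho^2\le a_1a_0\left(\frac{1-e}{a_1^2}+\frac e{a_0^2}\right)+o(1)=\kappa+o(1). \qquad ∎
$$

*Proof of Corollary 2.* Here $h_{iz}=(s+\sigma^2/n_i)^{-1}$ does not depend on $z$. Hence $a_1/a_0=e/(1-e)$, which gives the stated $\kappa$.

For attainment, take $n_i=1$, no covariates and known $\sigma^2=1$. Let $Y_i(0)=\pm r$ in equal numbers, and let $Y_i(1)=\{(1-e)/e\}^2Y_i(0)$. For large $r$ and a large enough box, $s^*$ is interior, so (A2) is an equality. The triangle inequality is an equality because the two score vectors are positively proportional. The second inequality in (A3) is then an equality because $b_1/b_0=\{(1-e)/e\}^3$. ∎

*Proof of Proposition 2.* Write $\varphi=(\mu_1,\mu_0,\theta)$ and $d_i(\varphi)=\ell_{i1}(\mu_1,\theta)-\ell_{i0}(\mu_0,\theta)$. The log-likelihood ratio between $\varphi$ and $\varphi^*$ differs from its design mean by $\sum_i\xi_i\{d_i(\varphi)-d_i(\varphi^*)\}$. By Lemma A2, this is $o_{\mathbb P}(M)$ uniformly. Separation then gives $\hat\varphi-\varphi^*=o_{\mathbb P}(1)$. The rest of Assumption 2 consists of the first-order conditions at $\varphi^*$ and $\hat\varphi$. ∎

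## A4. Proofs for linear mixed models

*Proof of Theorem 5.* Since $e=1/2$, we have $Y=\{Y(1)+Y(0)\}/2+\Delta K\xi$, and so $K^\top PY=v+G^0\xi$. It follows that
$$
\frac{\hat\delta-\delta(\hat\theta)}{\widehat{\mathrm{se}}}=\frac{Q(\hat\theta)}{\{\xi^\top W(\hat\theta)\xi\}^{1/2}},\qquad Q(\theta)=\xi^\top v+\xi^\top G\xi .
$$
Because $P1=0$, we have $1^\top v=0$, $1^\top G=0$ and $W1=0$. Also $\operatorname{tr}G=0$ by construction. Thus $EQ(\theta)=0$ for every $\theta$.

The derivative bounds of Assumption 4 pass to $\delta(\theta)$ and $G$. Lemmas A1 and A2 then give
$$
Q(\hat\theta)=Q(\theta^*)+o_{\mathbb P}(M^{1/2}),\qquad \xi^\top W(\hat\theta)\xi=\tfrac14\operatorname{tr}W(\theta^*)+o_{\mathbb P}(M).
$$

The diagonal of $G$ contributes $\operatorname{tr}G/4=0$ to $Q$. Apply Lemma A3 with $a=v/2$ and with $S$ the off-diagonal part of $(G+G^\top)/8$. This gives the normal approximation, with
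$$
\rho^2=\frac{|v|^2+\frac14\sum_{i\ne j}(G_{ij}^2+G_{ij}G_{ji})}{\operatorname{tr}W}. \tag{A4}
$$
In particular, $\hat\delta-\delta(\hat\theta)=O_{\mathbb P}(M^{-1/2})$.

Up to a constant, twice the restricted log-likelihood is
$$
-\log\det(R^\top VR)-\log(\xi^\top W\xi)-\min_\delta\,(Y-\delta K\xi)^\top P(Y-\delta K\xi). \tag{A5}
$$
Since $\partial_sP=-PKK^\top P$, its derivative in $s$ at $\hat\theta$ is
$$
|K^\top P(Y-\hat\delta K\xi)|^2-\operatorname{tr}W+|W\xi|^2/\xi^\top W\xi .
$$
This is nonpositive with probability tending to one, because $\hat s$ is then below the upper end of its range.

The vector in the first term is $v+G\xi-\{\hat\delta-\delta(\hat\theta)\}W\xi$, whose last summand has norm $O_{\mathbb P}(1)$. By the Lipschitz bounds, replacing $\hat\theta$ by $\theta^*$ changes $|v+G\xi|^2$ and $\operatorname{tr}W$ by $o_{\mathbb P}(M)$. At $\theta^*$, Lemma A1 and (1) give
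$$
|v+G\xi|^2=|v|^2+\tfrac14\|G\|_F^2+O_{\mathbb P}(M^{1/2}).
$$
Consequently,
$$
|v|^2+\tfrac14\|G\|_F^2\le\operatorname{tr}W+o(M). \tag{A6}
$$

Substituting (A6) into (A4) proves the first inequality in (5). The second follows from (A6) and $\sum_{i\ne j}G_{ij}G_{ji}\le\|G\|_F^2$.

Under condition 1, $\sum_{i\ne j}G_{ij}G_{ji}=o(M)$. Under condition 2, $G_{ij}=W_{ij}\{\tau_j-\delta(\theta^*)\}$. Put $r_{ij}=W_{ij}^2/(W_{ii}W_{jj})$, taken as zero if the denominator vanishes, in which case $W_{ij}=0$. Then
$$
\sum_{i\ne j}G_{ij}G_{ji}=\sum_{i\ne j}r_{ij}G_{ii}G_{jj}\le\sum_iG_{ii}^2\sum_{j\ne i}r_{ij}\le\sum_iG_{ii}^2 . \qquad ∎
$$

*Sufficient conditions for Assumptions 4 and 5.* Suppose that cluster sizes and effects are bounded and that $|Y(0)|^2=O(M)$. Suppose also that $P$ and its derivatives up to order $d+1$ are bounded in operator norm. Then the derivative bounds of Assumption 4 hold, because $\|K\|^2=\max_in_i$.

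The bounds on $P$ hold for $V=\sum_k\theta_kV_k$ if $V\succeq cI$ and $0\preceq V_k\preceq V/c$ for a constant $c>0$. This follows from $\partial_kP=-PV_kP$ and $P\preceq V^{-1}$.

The function (A5) depends on $Z$ only through $Y^\top PY$, $\xi^\top K^\top PY$ and $\xi^\top W\xi$. By Lemma A2, each is uniformly within $O_{\mathbb P}(M^{1/2})$ of its design mean. Under Assumption 4, substituting these means therefore changes (A5) by $o_{\mathbb P}(M)$ uniformly. If the resulting nonrandom function has a well-separated maximizer $\theta^*$, then $\hat\theta-\theta^*=o_{\mathbb P}(1)$.

*The leverage threshold and its sharpness.* Take $n_i=1$ and $V=sI$. Then $W=(I-\mathcal H)/s$, where $\mathcal H$ is the hat matrix of $X$, with leverages $h_i$. Since $\sum_{j\ne i}\mathcal H_{ij}^2=h_i(1-h_i)$, the sum in condition 2 is at most $h_i/(1-\max_jh_j)$. This is at most one when all $h_j\le1/2$.

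For sharpness, split the clusters into two equal groups. On each group, let $X$ span the constant and the first several sine–cosine pairs of the discrete Fourier basis. Then $\mathcal H$ is block diagonal with constant diagonal, which we let converge to $h\in(0,1)$. Set $\tau_i=1$ in one group and $\tau_i=-1$ in the other, with $Y_i(1)=-Y_i(0)=\tau_i/2$.

Then $v=0$ and $\delta(\theta)=0$. On any fixed range for $s$ that excludes zero and has $1/4$ in its interior, Lemma A1 gives $\hat s\to1/4$ in probability, so Assumptions 4 and 5 hold. Within each group $G_{ij}G_{ji}=W_{ij}^2$, and both vanish across groups. Equation (A4) gives
$$
\rho^2=\frac{\sum_{i\ne j}W_{ij}^2}{2\operatorname{tr}W}\longrightarrow\frac{h}{2s^*}=2h .
$$
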